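\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
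\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}

\title{Rotation Groups of Ricci-flat Metrics on the K3 Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The isometries of a Ricci-flat metric on the K3 manifold rotate its sphere of parallel complex structures. We determine the finite subgroups of $\SO(3)$ that arise in this way from the full isometry group. There are exactly $61$ of them, including the octahedral and the icosahedral group. The main restriction is that a rotation of order $m$ with $\varphi(m)\geq 12$ forces an anti-holomorphic isometry. We also show that a Ricci-flat K3 metric has at most $7680$ isometries, with equality for exactly one metric up to isometry and scale.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

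\emph{Notation}:
\begin{enumerate}
\item $C_m$ is the cyclic group of order $m$ and $D_{2m}$ is the dihedral group of order $2m$. Inside $\SO(3)$, the groups $A_4$, $S_4$, $A_5$ are the tetrahedral, octahedral and icosahedral groups.
\item $\varphi$ is Euler's function, $\zeta_m$ is a primitive $m$-th root of unity, and $\omega=\zeta_3$.
\item $U$ is the hyperbolic plane. The root lattices $\sA_n,\sD_n,\sE_n$ are negative definite, and a \emph{root} is a lattice vector of square $-2$.
\item For a lattice $N$, we write $N^\vee$ for its dual and $N(k)$ for $N$ with the form multiplied by $k$. The \emph{coinvariant lattice} of an isometry is the orthogonal complement of its invariant lattice.
\item For an element $\sigma$ of finite order and a prime $p$, we write $\sigma_p$ for the $p$-primary component of $\sigma$.
\item We say that $\rho$ \emph{reverses} $\sigma$ if $\rho\sigma\rho^{-1}=\sigma^{-1}$.
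\end{enumerate}

\section{Introduction}

Let $g$ be a Ricci-flat metric on the smooth manifold underlying a K3 surface. Then $g$ is hyperk\"ahler \cite{Hit74}, and its finite group of isometries acts by rotations on the three-dimensional space of parallel $2$-forms. This gives an exact sequence
\[
1\longrightarrow \Isom^s(g)\longrightarrow \Isom(g)\longrightarrow \Rot(g)\longrightarrow 1,\qquad \Rot(g)\subset\SO(3).
\]
The kernel acts symplectically for every parallel complex structure, and such groups were classified by Nikulin \cite{Nik79a} and Mukai \cite{Muk88}. We call the quotient the \emph{rotation group} of $g$. The problem treated in this paper is to find all rotation groups.

Much is known once a complex structure is fixed. The image in $\SO(3)$ of a holomorphic group is cyclic, and the possible orders are the $m\neq 60$ with $\varphi(m)\leq 20$ \cite{Kon92,MO98}. Purely non-symplectic automorphisms with $\varphi(m)\geq 12$ are studied in \cite{Bra19}, and all finite holomorphic actions are classified in \cite{BH23}. Less is known about isometries that move the complex structure. Hitchin's free action \cite{Hit74} has image $D_4$, the isometries of the Fermat quartic are described in \cite{AG90}, and \cite{DIK04} proves finiteness results for groups of holomorphic and anti-holomorphic maps. Farb and Looijenga \cite{FL24} give a lattice criterion for a finite group of mapping classes to preserve a Ricci-flat metric, together with a tetrahedral example. We know of no earlier octahedral or icosahedral example.

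Our main result is the complete list. The proof uses the Torelli theorem, discriminant forms \cite{Nik79b} and hyperbolic reflection groups \cite{Vin75}, and it needs no machine computation.

\begin{thm}\label{thm:main}
A finite subgroup of $\SO(3)$ is the rotation group of a Ricci-flat metric on the K3 manifold if and only if it is conjugate to one of the following:
\begin{enumerate}
\item $C_m$ with $\varphi(m)\leq 10$;
\item $D_{2m}$ with $m\geq 2$, $\varphi(m)\leq 20$ and $m\neq 33,60$;
\item $A_4$, $S_4$ or $A_5$.
\end{enumerate}
These are the $61$ groups of Table~\ref{table:main}.
\end{thm}

We also deduce from the known holomorphic results a Riemannian version of Kond\=o's bound $3840$ \cite{Kon99}.

\begin{thm}\label{thm:bound}
Every Ricci-flat metric $g$ on the K3 manifold satisfies $|\Isom(g)|\leq 7680$. Equality holds for exactly one metric up to isometry and scale.
\end{thm}

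Theorem~\ref{thm:main} is assembled from the following statements.
\begin{itemize}
\item The rotation group of a very general metric with a prescribed cyclic or dihedral symmetry is controlled by two eigenspaces (Proposition~\ref{prop:generic}).
\item If a holomorphic isometry acts on the holomorphic $2$-form with order $m$ and $\varphi(m)\geq 12$, then the same metric has an anti-holomorphic isometry (Proposition~\ref{prop:restrict}).
\item Each of $A_4$, $S_4$, $A_5$ is the full isometry group of a metric whose parallel complex structures it permutes faithfully. These metrics come from configurations of sixteen lines in $\RR^3$ (Proposition~\ref{prop:poly}).
\end{itemize}

Section~\ref{sect:prel} collects the results that we quote. Section~\ref{sect:generic} studies very general members of families of metrics. Section~\ref{sect:restrict} proves that no other groups occur. Sections~\ref{sect:axial} and \ref{sect:poly} construct the metrics, and Section~\ref{sect:bound} proves Theorem~\ref{thm:bound}. The table and the proof of Theorem~\ref{thm:main} are in Section~\ref{sect:table}.

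\section{Preliminary}\label{sect:prel}

\subsection{Periods and the Torelli Theorem}

Let $L$ be the second integral cohomology of the K3 manifold. It is the unique even unimodular lattice of signature $(3,19)$. A \emph{period} is a positive definite three-dimensional subspace $P\subset L_\RR$ which is orthogonal to no root. For a period $P$, put
\[
G(P)=\{\gamma\in O(L)\mid \gamma P=P,\ \det(\gamma|_P)=1\}.
\]
This group is finite. Let $\Rot(P)$ be its image in $\SO(P)$ and let $G^s(P)$ be the kernel.

\begin{thm}[{\cite[Chapter 12.K]{Bes87}, \cite{FL24}}]\label{thm:torelli}
The classes of the parallel $2$-forms of a Ricci-flat metric $g$ form a period $P$, and up to $O(L)$ every period arises in this way. The action on cohomology identifies $\Isom(g)$ with $G(P)$.
\end{thm}

The last assertion is the Torelli theorem for complex K3 surfaces. An element $\gamma\in G(P)$ fixes some nonzero $\kappa\in P$. Up to scale, $\kappa$ is the K\"ahler class of $g$ for a parallel complex structure, and $\gamma$ is a Hodge isometry for this structure. Hence $\gamma$ comes from a unique automorphism, which preserves $g$ by Calabi's uniqueness theorem.

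\subsection{Lattice Theory}

Let $T\subset L$ be a primitive non-degenerate sublattice and $N=T^\perp$. We identify $T^\vee/T$ with $N^\vee/N$ in the usual way; this changes the sign of the discriminant form. A pair of isometries of $T$ and $N$ extends to $L$ exactly when they induce the same map on this group \cite{Nik79b}. For an even lattice of signature $(s_+,s_-)$ with discriminant form $(A,q)$, Milgram's formula reads
\begin{equation}\label{eq:milgram}
\sum_{x\in A}e^{\pi i q(x)}=\sqrt{|A|}\;e^{2\pi i(s_+-s_-)/8}.
\end{equation}

Suppose that a lattice of rank $\varphi(m)\leq 20$ has an isometry annihilated by the cyclotomic polynomial $\Phi_m$. Since $\ZZ[\zeta_m]$ is a principal ideal domain \cite{MM76}, the lattice is $\ZZ[\zeta_m]$ with a form $\Tr(ax\bar y)$, where $a=\bar a$. Complex conjugation is then an isometric involution reversing the given isometry.

\begin{fact}\label{fact:refl}
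Write $O^+$ for the group of isometries of a hyperbolic lattice that preserve the positive cone.
\begin{enumerate}
\item \cite{Vin75} The group $O^+(U\oplus \sE_8)$ is generated by reflections in roots and has Dynkin diagram $T_{2,3,7}$. The group $O^+(I_{1,5})$ is generated by reflections.
\item \cite{Car72} Every element of a finite Weyl group is reversed by some element $w$ of that group with $w^2=1$.
\end{enumerate}
\end{fact}

Recall also that in a discrete hyperbolic reflection group, the stabilizer of a vector of positive square is a finite parabolic subgroup.

\subsection{Holomorphic Automorphisms}

We need one restriction on symplectic automorphisms and three existence statements.

\begin{fact}[\cite{Nik79a}]\label{fact:nik}
The coinvariant lattice of a nontrivial element of $G^s(P)$ has rank at least $8$.
\end{fact}

\begin{fact}\label{fact:exist}
In each of the following cases, there is a projective K3 surface with an automorphism $\sigma$ of finite order that multiplies the holomorphic $2$-form by $\zeta_m$.
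\begin{enumerate}
\item \cite{MO98} $m\neq 60$ is any integer with $\varphi(m)\leq 20$.
\item \cite{Vor83,Kon92} $m$ is any of $3,5,7,9,11,13,17,19,25,27$. Here $\sigma$ acts trivially on the Picard lattice, and the transcendental lattice has rank $\varphi(m)$ and is not unimodular.
\item \cite{OZ11} $m=11$. Here $\sigma$ has order $11$ and invariant lattice $U(11)$.
\end{enumerate}
\end{fact}

Averaging a K\"ahler class shows that each such $\sigma$ lies in $G(P)$ for some period $P$.

\section{Families and Generic Isometries}\label{sect:generic}

By a \emph{family} we mean a real-analytic family of positive definite three-dimensional subspaces of $L_\RR$ over a connected manifold. \emph{Very general} means outside a countable union of proper analytic subsets.

\begin{lem}\label{lem:general}
Suppose that no root is orthogonal to all members of a family. Then a very general member $P$ is a period, and every element of $G(P)$ acts with determinant $1$ on every member of the family.
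\end{lem}

\begin{proof}
Being orthogonal to a given root and being preserved by a given element of $O(L)$ are analytic conditions, and there are countably many of them. Remove those loci which are proper. The determinant is constant by continuity.
\end{proof}

Let $P_0$ be a period, and let $\sigma\in G(P_0)$ act on $P_0$ as a rotation of order $m\geq 3$, with axis $\RR\kappa_0$ and eigenvalues $1,\zeta,\bar\zeta$. Let $V\subset L_\CC$ be the $\zeta$-eigenspace of $\sigma$, and put
\[
T_\sigma=L\cap\ker\Phi_m(\sigma),\qquad k(\sigma)=\dim V.
\]
The Galois conjugates of $V$ span $T_\sigma\otimes\CC$, so $\rank(T_\sigma)=k(\sigma)\varphi(m)$. For $v\in V$ with $(v,\bar v)>0$, let $\Pi_v$ be the positive plane spanned by the real and imaginary parts of $v$. We consider two families of spaces $\RR\kappa\oplus\Pi_v$, with $\kappa\in S_\RR$ of positive square. In both we take the connected component containing $P_0$.
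\begin{itemize}
\item In the \emph{cyclic family}, $S=L^\sigma$ and $v$ is arbitrary.
\item The \emph{dihedral family} depends also on an involution $c\in G(P_0)$ which reverses $\sigma$ and satisfies $c\kappa_0=-\kappa_0$. Here $S=L^\sigma\cap\ker(c+1)$, and $v$ lies in the real form $\{v\mid c\bar v=v\}$ of $V$.
\end{itemize}
All members are preserved by $\sigma$, and in the second case also by $c$. For odd $m$ we use the following condition:
\begin{equation}\label{eq:star}
\text{no element of $O(L)$ acts as $\id$ on $S$ and as $-\id$ on $T_\sigma$.}
\end{equation}

\begin{prop}\label{prop:generic}
Assume that $m$ is even or that \eqref{eq:star} holds.
\begin{enumerate}
\item If $k(\sigma)\geq 2$, a very general member of the cyclic family has rotation group $C_m$.
\item If $\rank(S)\geq 2$, a very general member of the dihedral family has rotation group $D_{2m}$.
\end{enumerate}
\end{prop}

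\begin{proof}
Let $P$ be very general and $\gamma\in G(P)$. By Lemma~\ref{lem:general}, $\gamma$ preserves every member. In (1), the members with a given $\kappa$ intersect in $\RR\kappa$. In (2), those with a given $v$ intersect in $\Pi_v$. In both cases $\gamma$ preserves every $\RR\kappa$ and every $\Pi_v$. In particular, $\gamma|_S=\pm\id$.

Suppose that $\gamma|_S=\id$. Then $\gamma$ rotates each $\Pi_v$, so each $v$ is an eigenvector. These vectors are Zariski dense in $V$, and hence $\gamma$ is a scalar on $V$. Since $V$ is defined over $\QQ(\zeta)$, the scalar is a root of unity $\pm\zeta^j$ of that field. If it is not a power of $\zeta$, then $m$ is odd and $\gamma\sigma^{-j}$ violates \eqref{eq:star}. Thus the subgroup of $\Rot(P)$ fixing $\kappa$ is $C_m$. This proves (2).

Suppose that $\gamma|_S=-\id$. Then $\gamma$ reflects each $\Pi_v$, so $\overline{\gamma v}\in\CC v$. In case (1), this gives an anti-holomorphic map of $\PP(V)$ which is the identity on an open set. This is impossible since $\dim V\geq 2$.
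\end{proof}

To meet the hypothesis $k(\sigma)\geq2$, we pass to powers. The argument by Galois conjugate eigenspaces is the one that Fu, Wang and Zheng use to lower the non-symplectic index of a cubic fourfold \cite[Lemma 4.2, Proposition 4.3]{FWZ26}.

\begin{lem}\label{lem:power}
Let $n\geq3$ divide $m$, and put $\sigma'=\sigma^{m/n}$. Then $k(\sigma')\geq k(\sigma)\varphi(m)/\varphi(n)$. If \eqref{eq:star} holds for $\sigma$, then it holds for $\sigma'$.
\end{lem}

\begin{proof}
Both statements follow from $T_\sigma\subset T_{\sigma'}$ and $L^\sigma\subset L^{\sigma'}$.
\end{proof}

\section{Restrictions on Rotation Groups}\label{sect:restrict}

\begin{prop}\label{prop:restrict}
Suppose that $\Rot(P)$ contains a rotation of order $m$. Then $\varphi(m)\leq 20$ and $m\neq 60$. If $\varphi(m)\geq 12$, then $\Rot(P)$ is dihedral. If $m=33$, it contains a rotation of order $66$.
\end{prop}

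The first assertion is known \cite{Nik79a,MO98}, and our argument recovers it. The proof occupies this section.

Let $\sigma\in G(P)$ lift the rotation, and let $\kappa$ span its axis. Since $\sigma$ fixes $\kappa$, we have $\varphi(m)\leq 21$, hence $\varphi(m)\leq20$. Assume from now on that $\varphi(m)\geq 12$. After replacing $\sigma$ by its square if necessary,
\[
m\in\{13,17,19,21,25,27,28,32,33,36,40,44,48,60\}.
\]
Put $T=T_\sigma$, $N=T^\perp$ and $\tau=\sigma|_N$. As $2\varphi(m)>22$, the lattice $T$ has rank $\varphi(m)$. It has signature $(2,\varphi(m)-2)$, and $N$ has signature $(1,21-\varphi(m))$. We have $\kappa\in N_\RR$, no root of $N$ is orthogonal to $\kappa$, and
\begin{equation}\label{eq:room}
\text{at most $21-\varphi(m)$ eigenvalues of $\tau$ are different from $1$.}
\end{equation}
Identify $T$ with $R=\ZZ[\zeta]$, where $\sigma$ acts as $\zeta=\zeta_m$, and let $c_T$ be complex conjugation. Then $T^\vee=\fa^{-1}$ for an ideal $\fa=\bar\fa$ of $R$. Put
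\[
A=T^\vee/T=N^\vee/N\cong R/\fa.
\]
We will prove the following two statements.
\begin{itemize}
\item[(C)] Every isometry of $A$ commuting with $\sigma$ is of the form $\pm\sigma^j$.
\item[(R)] There is $\rho\in O(N)$ which fixes $\kappa$ and reverses the action of $\sigma$ on $A$.
\end{itemize}

\subsection{Discriminant Groups}

The possible discriminant groups for purely non-symplectic automorphisms are found in \cite{Bra19}. Our $\sigma$ may have order larger than $m$, so we derive what we need directly.

\begin{lem}\label{lem:local}
Let $p$ be a prime dividing $|A|$, and let $m'$ be the prime-to-$p$ part of $m$. Counted with multiplicity, at least $\dim_{\FF_p}(A/pA)$ eigenvalues of $\tau$ have order of the form $m'p^j$. If $\sigma_p$ has order $p^e$ on the $p$-part of $A$, then $j\geq e$ for one of them.
\end{lem}

\begin{proof}
Let $\tau'$ be the prime-to-$p$ part of $\tau$. Then $N\otimes\ZZ_p$ is the orthogonal sum of the kernels of the $\Phi_d(\tau')$. Since $\Phi_{m'}(\tau')$ annihilates $A$, the $p$-part of $A$ is the discriminant group of the summand with $d=m'$. Both claims follow.
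\end{proof}

\begin{lem}\label{lem:parity}
Suppose that $m$ is not a prime power. The number of self-conjugate primes of $R$ dividing $\fa$ to an odd power is even if $\varphi(m)=12$, and odd if $\varphi(m)=16$.
\end{lem}

\begin{proof}
Write $\fa=\fb\bar\fb\fc$, where $\fc$ is the product of these primes. The overlattice $\fb^{-1}$ of $T$ is integral and has discriminant group $R/\fc$. It is even, because $x\mapsto (x,x)\bmod 2$ is a $\sigma$-invariant homomorphism and $1-\zeta$ is a unit.

Let $\fp$ divide $\fc$ and have residue characteristic $p$. The order of $\zeta$ in $R/\fp$ is at least $3$, so $R/\fp=\FF_{r^2}$ with nontrivial conjugation. The bilinear form on this summand is the trace of a Hermitian form. Its $\sigma$-invariant quadratic refinement is unique, again because $1-\zeta$ is a unit. Thus $e^{\pi i q(x)}=\psi(x\bar x)$ for a nontrivial additive character $\psi$ of $\FF_r$. The sum of these values is $1-(r+1)=-r$. So each $\fp$ contributes a sign $-1$ to \eqref{eq:milgram}, and here $s_+-s_-=4-\varphi(m)$.
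\end{proof}

\begin{lem}\label{lem:disc}
We have $m\neq 60$, and $R/\fa$ is one of the rings in Table~\ref{table:disc}. There $p$ is the prime dividing $m$ in the first row, and $\fq$ is the prime of $\ZZ[\zeta_{36}]$ over $3$.
\end{lem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
$m$ & $R/\fa$, if nonzero & number of $u$ with $u\bar u=1$\\\hline
$13,17,19,25,27$ & $\FF_p$ & $2$\\\hline
$27$ & $R/(1-\zeta)^k$, $k=2,3$ & $6$\\\hline
$32$ & $R/(1-\zeta)^k$, $k\leq 6$ & see \S\ref{subsect:32}\\\hline
$21$ & $\FF_7\times\FF_7$ & $6$\\\hline
$28$ & $\FF_8\times\FF_8$ & $7$\\\hline
$36$ & $\FF_{64}\times\FF_9$ & $36$\\\hline
$36$ & $R/\fq^2$ & $12$\\\hline
$40$ & $\FF_{16}$ & $5$\\\hline
$48$ & $\FF_4$ & $3$\\\hline
$33,44$ & none & \\\hline
\end{tabular}
\medskip
\caption{Possible Discriminant Groups}\label{table:disc}
\end{table}

\begin{proof}
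By Lemma~\ref{lem:local} and \eqref{eq:room}, a prime $p$ dividing $|A|$ satisfies $\varphi(m')\leq 21-\varphi(m)$. In particular, $p$ divides $m$.

Suppose first that $m$ is a power of $p$. For $m=13,17,19,25$, \eqref{eq:room} gives $\tau_p=\id$, so $1-\zeta$ annihilates $A$. For $m=27$ it gives $\tau_3^3=\id$, so $1-\zeta^3$ annihilates $A$. For $m=32$ we have $\min(k,16)=\dim A/2A\leq\rank(N)=6$.

For the other values of $m$, the inequality leaves no prime if $m=33$ or $44$. Otherwise it leaves the following pairs $(m,p)$.
\begin{itemize}
\item For $(21,3)$, $(28,7)$, $(36,2)$, $(36,3)$, $(40,2)$, $(48,2)$, there is one prime of $R$ over $p$. Its residue field has $729$, $49$, $64$, $9$, $16$, $4$ elements, respectively.
\item For $(21,7)$, $(28,2)$, $(40,5)$, $(60,5)$, there are two primes over $p$, exchanged by conjugation. Their residue fields have $7$, $8$, $25$, $25$ elements, respectively.
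\end{itemize}
Let $k$ be the exponent in $\fa$ of a prime over $p$. If $p$ is odd and $k\geq2$, then $\sigma_p$ acts nontrivially on the $p$-part of $A$, so $\varphi(m'p)\leq 21-\varphi(m)$. This happens only for $(36,3)$. There $k\leq 3$, since $k\geq 4$ would require an eigenvalue of order divisible by $36$. If $p=2$, the bound on $\dim A/2A$ gives $k\leq 1$ for $m=28,36,40$ and $k\leq 2$ for $m=48$.

Two different primes $p$ require disjoint sets of eigenvalues of $\tau$, because $\tau$ has no eigenvalue of order $m$. So for $m=40$ the primes $2$ and $5$ do not both occur. For $m=36$, if the prime $2$ occurs, then $\fq$ has exponent at most $1$. Lemma~\ref{lem:parity} now excludes $m=60$ and leaves only the listed rings.
\end{proof}

\begin{lem}\label{lem:C}
Statement {\rm(C)} holds for $m\neq 32$.
\end{lem}

\begin{proof}
An isometry of $A$ commuting with $\sigma$ is multiplication by some $u\in R/\fa$ with $u\bar u=1$. There are $2$ such elements in $\FF_p$, there are $r+1$ in $\FF_{r^2}$, and there are $r-1$ in $\FF_r\times\FF_r$. The remaining rings are $\FF_3[t]/(t^k)$ and $\FF_9[t]/(t^2)$, with $\bar t=-t$. In the former, the solutions are $\pm(1+at-a^2t^2)$ with $a\in\FF_3$. In the latter, they are $u_0(1+at)$ with $u_0^4=1$ and $a\in\FF_3$. This gives the last column of Table~\ref{table:disc}. In every row, the entry equals the order of the subgroup of $(R/\fa)^\times$ generated by $-1$ and $\zeta$.
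\end{proof}

\subsection{Reversing a Cyclotomic Block}

\begin{lem}\label{lem:block}
Let $\theta\in O(N)$ fix $\kappa$, and assume one of the following:
\begin{enumerate}
\item $\theta$ has order $d\in\{3,5,7,9\}$, and its coinvariant lattice $C$ has rank $\varphi(d)$;
\item $\theta$ has order $d=4$, and $C=\ker(\theta^2+1)$ has rank $2$.
\end{enumerate}
Then $\theta$ is reversed by an isometry of $N$ which is the identity on $C^\perp$, and hence fixes $\kappa$.
\end{lem}

\begin{proof}
Identify $C$ with $\ZZ[\zeta_d]$. In case (1), the orthogonal projection of $N$ to $C_\QQ$ lies in $(1-\theta)^{-1}C$. This contains $C$ with prime index, so complex conjugation or its negative acts trivially on the quotient. In case (2), the projection lies in $\frac12C$, and conjugation acts trivially on $\frac12C/C$. In both cases, extending by the identity on $C^\perp$ gives an isometry of $N$. It reverses $\theta$ because $\theta^2=\id$ on $C^\perp$.
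\end{proof}

\begin{lem}\label{lem:R}
Statement {\rm(R)} holds, except possibly when $m=32$, when $A\cong\FF_7\times\FF_7$, or when $A\cong R/\fq^2$.
\end{lem}

\begin{proof}
If $A=0$ or $A\cong\FF_p$, take $\rho=\id$.

In the other cases with $m=27,28,40,48$, the action of $\sigma$ on $A$ is that of $\theta=\tau_3,\tau_7,\tau_5,\tau_3$, respectively. By \eqref{eq:room}, $\theta$ has prime order. For $m=27,28,40$, its coinvariant lattice $C$ has the rank required by Lemma~\ref{lem:block}(1).

For $m=48$ we must rule out $\rank(C)=4$. Orthogonal projection maps $N^\vee$ onto $C^\vee$ and $N$ into $(1-\theta)^{-1}C$. So in that case $\det C\leq |A|\cdot 3^2=36$. Hermite's constant in dimension $4$ is $\sqrt2$, so $C$ would contain a vector $x$ with $0<-(x,x)\leq\sqrt{12}$. This is a root orthogonal to $\kappa$, a contradiction.

Finally, let $A\cong\FF_{64}\times\FF_9$. By Lemma~\ref{lem:local} and \eqref{eq:room}, $\tau$ has six eigenvalues of order $9$ or $18$, two of order $4$, and two equal to $\pm1$. Apply Lemma~\ref{lem:block} to $\tau_3$ and to $\tau_2$. The two blocks are orthogonal, and the product of the two isometries reverses $\tau$.
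\end{proof}

\subsection{The Case $m=32$}\label{subsect:32}

Here $A\cong(\ZZ/2)^k$, and $k$ is even because $N$ is an even lattice of even rank. If $k\leq 2$, then $\sigma^2$ is trivial on $A$ and every unit of $R/\fa$ is a power of $\zeta$. So (C) holds, and (R) holds with $\rho=\id$.

Let $k\in\{4,6\}$. The element $\sqrt2\in R$ generates $(1-\zeta)^8$, so $\sqrt2\,T^\vee\subset T$. Therefore the discriminant form takes integer values, and $M=N^\vee(2)$ is an even lattice of signature $(1,5)$ with discriminant group $(\ZZ/2)^{6-k}$. There is no even unimodular lattice of this signature, so $k=4$. Since $M^\vee(2)\cong N$ is even, the classification of $2$-elementary lattices \cite[Theorem 3.6.2]{Nik79b} gives $M\cong U\oplus\sD_4$.

The lattice $M$ has three integral overlattices of index $2$, all isomorphic to $I_{1,5}$. They are permuted transitively by the reflections in vectors of square $-4$ of $\sD_4$, and the stabilizer of one of them is $O(I_{1,5})$. By Fact~\ref{fact:refl}(1), the group $O^+(N)=O^+(M)$ is generated by reflections. Hence the stabilizer of $\kappa$ is a finite Weyl group, and Fact~\ref{fact:refl}(2) gives (R).

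By \eqref{eq:milgram}, $A$ is the four-dimensional quadratic space over $\FF_2$ of minus type. Its orthogonal group is $S_5$. The action of $\sigma$ on $R/(1-\zeta)^4$ has order $4$, and a $4$-cycle generates its own centralizer in $S_5$. This proves (C).

\subsection{The Case $A\cong\FF_7\times\FF_7$}\label{subsect:21}

We begin with a construction that applies to both remaining cases. The group $A$ has a $\sigma$-stable isotropic subgroup $H$ with $|H|^2=|A|$. It is one of the two factors if $A\cong\FF_7\times\FF_7$, and it is $\fq A\cong\FF_9$ if $A\cong R/\fq^2$. The corresponding overlattice $E$ of $N$ is isomorphic to $U\oplus\sE_8$. We obtain a $\tau$-equivariant surjection
\[
f\colon E\longrightarrow H,\qquad \ker f=N.
\]
Let $\Delta$ be the system of roots of $E$ orthogonal to $\kappa$. By Fact~\ref{fact:refl}(1), $\tau$ lies in the Weyl group $W(\Delta)$, and the diagram of $\Delta$ is a subdiagram of $T_{2,3,7}$.

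No element of $\Delta$ lies in $N$. If $\Delta$ contains $\sD_n=\{\pm e_i\pm e_j\}$, extend $f$ to the $e_i$, using that $|H|$ is odd. The values $f(e_i)$ are then distinct up to sign. A similar argument applies to $\sA_n$, and we get
\begin{equation}\label{eq:small}
\sD_n\subset\Delta\ \Longrightarrow\ 2n-1\leq|H|,\qquad \sA_n\subset\Delta\ \Longrightarrow\ n+1\leq|H|.
\end{equation}

Now let $m=21$ and $|H|=7$. The action of $\sigma$ on $A$ is that of $\theta=\tau_3$. By \eqref{eq:small}, each component of $\Delta$ is $\sD_4$ or $\sA_n$ with $n\leq6$. So $\theta$ is a product of disjoint $3$-cycles, that is, a Coxeter element of a parabolic subsystem $\sA_2^{\,j}$. The diagram $T_{2,3,7}$ has no subdiagram $\sA_2^4$, so $j\in\{1,2,3\}$.

Identify the root lattice $C$ of this subsystem with $\ZZ[\omega]^j$, where $\theta$ acts as $\omega$. Identify $H$ with $\ZZ[\omega]/\fp$ for a prime $\fp$ over $7$. The units of $\ZZ[\omega]$ map onto $H\setminus\{0\}$, and $f$ kills no root of $C$. So we may rescale the coordinates by units to get $f(x)=\sum x_i$ on $C$. For $y\in E$, let $x\in C^\vee=\frac1{\sqrt{-3}}C$ be its projection. Applying $f$ to $(1-\theta)y=(1-\omega)x$ shows that
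\begin{equation}\label{eq:inN}
y\in N\iff \sqrt{-3}\,\sum x_i\in\fp.
\end{equation}

Since $28=5^2+3\cdot1^2=4^2+3\cdot2^2=1^2+3\cdot3^2$, the ideal $\fp$ has a generator $\pi$ with $\pi-\bar\pi=j\sqrt{-3}$. Put $e=(1,\dots,1)$. Define $\rho$ to be the identity on $C^\perp$, and on $C_\QQ$ put
\[
\rho(x)=-\bar x-\frac{\sqrt{-3}}{\bar\pi}\Big(\sum\bar x_i\Big)e.
\]
This is the map $x\mapsto-\bar x$ followed by the unitary map which multiplies $e$ by $\pi/\bar\pi$ and fixes its Hermitian complement. So $\rho$ is an isometry of $E_\QQ$ which fixes $\kappa$ and reverses $\theta$.

Let $y\in N$ have projection $x$, and write $\sqrt{-3}\sum x_i=\pi z$ with $z\in\ZZ[\omega]$. Then
\[
\rho(y)-y=-(x+\bar x)+\bar z e\in C,\qquad \sqrt{-3}\,\sum\rho(x)_i=\pi\bar z.
\]
The first formula gives $\rho(y)\in E$. The second gives $\rho(y)\in N$ by \eqref{eq:inN}. Hence $\rho\in O(N)$, which proves (R).

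\subsection{The Case $A\cong R/\fq^2$}\label{subsect:36}

We keep $E$, $f$ and $\Delta$ from \S\ref{subsect:21}. Now $H=\FF_9$, and $f\circ\tau=if$ for a square root $i$ of $-1$ in $\FF_9$. By Lemma~\ref{lem:local}, $\tau$ has an eigenvalue of order $12$.

By \eqref{eq:small}, $\Delta$ contains no $\sD_6$, and hence no $\sE_7$ or $\sE_8$. The Weyl groups of $\sA_n$ with $n\leq8$ and of $\sD_n$ with $n\leq5$ have no eigenvalue of order $12$. Hence $\Delta=\sE_6\oplus\Delta_2$, and the diagram $T_{2,3,7}$ shows that $\Delta_2\subset\sA_3$. Write $\tau=\theta_1\theta_2$ accordingly. Then $\theta_1$ is a Coxeter element of $\sE_6$, with characteristic polynomial $\Phi_3\Phi_{12}$ \cite{Car72}.

Consider the $\FF_9$-vector space
\[
\mathcal H=\{h\in\Hom(E,\FF_9)\mid h\circ\tau=ih\}.
\]
The two root systems are orthogonal, so $(\theta_1-1)(\theta_2-1)=0$ on $E$. On $\mathcal H$ this reads $(\theta_1-1)(\theta_1-i)=0$. Thus $\mathcal H=\mathcal H_1\oplus\mathcal H_2$, where $(\theta_1,\theta_2)$ acts as $(i,1)$ on $\mathcal H_1$ and as $(1,i)$ on $\mathcal H_2$.

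Both summands have dimension at most $1$. Indeed, $h\in\mathcal H_1$ is determined by its restriction to $\sE_6\supset(\theta_1-1)E$. This restriction factors through the $\Phi_{12}$-summand of $\sE_6\otimes\ZZ_3$, which is free of rank one over $\ZZ_3[\zeta_{12}]$. For $\mathcal H_2$, note that $i$ is at most a simple root of the characteristic polynomial of $\theta_2$ modulo $3$.

By Fact~\ref{fact:refl}(2), there is $w\in W(\Delta)$ with $w^2=1$ which reverses $\theta_1$ and $\theta_2$. The map $h\mapsto\overline{h\circ w}$ is an anti-linear involution of $\mathcal H$ preserving both summands. Write $f=f_1+f_2$. Then $\overline{f_s\circ w}=\alpha_sf_s$ with $\alpha_s\bar\alpha_s=1$, so $\alpha_1$ and $\alpha_2$ are powers of $i$. For suitable $a$ and $b$, the element $\rho=w\theta_1^a\theta_2^b$ therefore satisfies $\overline{f\circ\rho}=f$. It preserves $N=\ker f$, fixes $\kappa$ and reverses $\tau$. This proves (R).

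\begin{proof}[Proof of Proposition~\ref{prop:restrict}]
We have seen that $\varphi(m)\leq 20$, that $m\neq60$, and that (C) and (R) hold when $\varphi(m)\geq12$. Both $\rho$ and $c_T$ reverse $\sigma$ on $A$. By (C), $\rho$ acts on $A$ as some $\pm\zeta^jc_T$, so these two isometries glue to an element $\gamma\in O(L)$. It fixes $\kappa$ and exchanges the $\zeta$- and $\bar\zeta$-eigenlines of $\sigma$. Hence it acts on $P$ as a reflection. Then $-\gamma$ lies in $G(P)$ and sends $\kappa$ to $-\kappa$, so $\Rot(P)$ is not cyclic. As $m>5$, it is dihedral.

If $m=33$, then $A=0$ and $(-\sigma|_T)\oplus\id_N$ is an element of $G(P)$ acting on $P$ with order $66$.
\end{proof}

\section{Cyclic and Dihedral Groups}\label{sect:axial}

\subsection{Real Elliptic Surfaces}

We use the elliptic K3 surfaces of Table~\ref{table:ell}; equations of this kind go back to \cite{Kon92,MO98}. The automorphism $\sigma$ multiplies $dx\wedge dt/y$ by a root of unity of order $m$. Let $\iota$ be the involution $y\mapsto-y$ and let $c$ be complex conjugation. For $m=15,21$, the automorphism $\iota\sigma$ acts on the $2$-form with order $30,42$.

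\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
$m$ & Equation & $\sigma(x,y,t)$\\\hline
$6n=48,54,66$ & $y^2=x^3+t(t^n-1)$ & $(\zeta_m^2x,\ \zeta_m^3y,\ \zeta_m^6t)$\\\hline
$20$ & $y^2=x^3+(t^5-1)x$ & $(-x,\ \zeta_4y,\ \zeta_5t)$\\\hline
$15$ & $y^2=x^3+t^2(t^5+1)(t^5+2)$ & $(\zeta_m^2x,\ \zeta_m^3y,\ \zeta_m^3t)$\\\hline
$21$ & $y^2=x^3+t^2(t^7+1)$ & $(\zeta_m^2x,\ \zeta_m^3y,\ \zeta_m^3t)$\\\hline
\end{tabular}
\medskip
\caption{Real Elliptic K3 Surfaces}\label{table:ell}
\end{table}

The involution $c$ reverses $\sigma$ and commutes with $\iota$. Averaging gives a K\"ahler class $\kappa_0$ which is fixed by $\sigma$ and $\iota$ and negated by $c$. Thus $\sigma,\iota,c\in G(P_0)$ for the corresponding period $P_0$. The classes of the fibre and of the zero section lie in the lattice $S$ of the dihedral family, so $\rank(S)\geq2$.

\begin{lem}\label{lem:1521}
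For $m=15$ and $m=21$, condition \eqref{eq:star} holds for both families. For $m=15$ we have $k(\sigma)=k(\iota\sigma)=2$.
\end{lem}

\begin{proof}
Let $W\subset L_\QQ$ be the orthogonal complement of the zero section and all fibre components. It is the first cohomology of $\PP^1$ with coefficients in the $H^1$ of the fibres. So $\iota=-\id$ on $W$, and the automorphism $x\mapsto\omega x$ is annihilated by $\Phi_3$ on $W$.

For $m=15$, the only reducible fibre is of type IV and lies over $t=0$. The fibre over $\infty$ is smooth. The automorphism $\sigma^3$ of order $5$ preserves only these two fibres, so it has Lefschetz number $4$ and trace $2$ on $L$. Its coinvariant lattice therefore has rank $16$. That lattice lies in $W$, where $\Phi_3(\sigma^5)=0$, so it equals $T_\sigma$. This gives $k(\sigma)=k(\iota\sigma)=2$. For $m=21$ the reducible fibres are of types IV and $\mathrm{I}_0^*$. Then $\dim W^\perp=8<\varphi(21)$, and again $T_\sigma\subset W$.

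In both cases let $F_1,F_2$ be the components of the fibre over $0$ which miss the zero section. They are real, preserved by $\sigma$, and exchanged by $\iota$. So their classes lie in $S$. Suppose that $\gamma\in O(L)$ is $\id$ on $S$ and $-\id$ on $T_\sigma$. Then $\gamma\iota\in G^s(P_0)$. It fixes $T_\sigma$, the fibre, the zero section and $F_1+F_2$, which span a lattice of rank at least $15$. By Fact~\ref{fact:nik} it is trivial. But it exchanges $F_1$ and $F_2$, a contradiction.
\end{proof}

\subsection{Existence}

\begin{prop}\label{prop:dihedral}
If $m\geq3$, $\varphi(m)\leq20$ and $m\neq33,60$, then $D_{2m}$ is a rotation group.
\end{prop}

\begin{proof}
Let $m$ be even with $\varphi(m)\geq12$. By Fact~\ref{fact:exist}(1) and Proposition~\ref{prop:restrict}, some rotation group is $D_{2n}$ with $m\mid n$ and $\varphi(n)\leq20$. A proper multiple $n$ of the even number $m$ has $\varphi(n)\geq2\varphi(m)$, so $n=m$.

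If $m$ is even and $\varphi(m)\leq10$, then $m$ divides one of $20,30,42,48,54,66$. Apply Proposition~\ref{prop:generic}(2) to a power of $\sigma$ or $\iota\sigma$ from Table~\ref{table:ell}. For $m=15,21$, use the same proposition with Lemma~\ref{lem:1521}.

The remaining $m$ are the odd prime powers of Fact~\ref{fact:exist}(2). There $L^\sigma=T_\sigma^\perp$ has rank at least $2$. Its discriminant group is a nonzero cyclic $\ZZ[\zeta_m]$-module annihilated by $1-\zeta_m$, so it has odd prime order. Hence complex conjugation on $T_\sigma$, or its negative, glues with $-\id$ on $L^\sigma$. This gives an involution $c$ for which $S=L^\sigma$. Condition \eqref{eq:star} holds because $\id\neq-\id$ on the discriminant group. So Proposition~\ref{prop:generic}(2) applies.
\end{proof}

\begin{prop}\label{prop:cyclic}
If $m\geq3$ and $\varphi(m)\leq10$, then $C_m$ is a rotation group.
\end{prop}

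\begin{proof}
We check the hypotheses of Proposition~\ref{prop:generic}(1). For $m=15,30$ they are given by Lemma~\ref{lem:1521}. For $m=11$, Fact~\ref{fact:exist}(3) gives $k(\sigma)=2$, and \eqref{eq:star} holds because the discriminant group of $L^\sigma$ is $(\ZZ/11)^2$.

Every other $m$ divides a number $n$ with $\varphi(n)\geq2\varphi(m)$, as follows:
\[
4,6,8,12,16,24\mid48,\quad 10,20\mid40,\quad 14\mid42,\quad 18\mid54,\quad 22\mid66,
\]
\[
3,9\mid27,\quad 5\mid25,\quad 7\mid21.
\]
For even $n$ take the automorphism of Fact~\ref{fact:exist}(1). For odd $n$ take the one used in Proposition~\ref{prop:dihedral}, which satisfies \eqref{eq:star}. Now apply Lemma~\ref{lem:power}.
\end{proof}

\begin{prop}\label{prop:small}
The groups $C_1$, $C_2$ and $D_4$ are rotation groups.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:general} to three families, and let $\gamma\in G(P)$ for a very general member $P$. For the family of all positive three-dimensional subspaces, $\gamma$ is a scalar. So $\Rot(P)=C_1$.

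Take the surface with $m=66$ in Table~\ref{table:ell}. All its fibres are irreducible, so $L^\iota\cong U$ and $\iota=-\id$ on the complement $T_\sigma$. Consider the spaces $\ell\oplus\Pi$, with $\ell$ a positive line in $U_\RR$ and $\Pi$ a positive plane in $T_\sigma\otimes\RR$. Varying $\ell$ shows that $\gamma$ preserves every $\Pi$. Hence $\gamma$ is a scalar on $T_\sigma$, and $\Rot(P)=C_2$.

The group $\langle\iota,c\rangle$ has three eigenspaces, of signatures $(1,1)$, $(1,9)$ and $(1,9)$. Consider the sums of three positive lines, one in each eigenspace. Varying two of the lines shows that $\gamma$ preserves the third. Hence $\Rot(P)=D_4$.
\end{proof}

\section{Polyhedral Groups}\label{sect:poly}

\begin{prop}\label{prop:poly}
For $\Gamma=A_4$, $S_4$ or $A_5$, there is a period $P$ with $G(P)\cong\Rot(P)=\Gamma$.
\end{prop}

Let $V=\RR^3$ be the rotation representation of $\Gamma$. We take $S_4$ to be the group of signed permutation matrices of determinant $1$, and $A_4$ to be the subgroup where the permutation is even. We will let $\Gamma$ act on
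\[
L\cong\textstyle\bigwedge^2\ZZ^4\oplus\sD_{16}^+.
\]
Here $\bigwedge^2\ZZ^4\cong U^3$ carries the wedge pairing. The lattice $\sD_{16}^+\subset\RR^{16}$ is generated by $\sD_{16}$ and $\frac12\sum e_i$. It is even and unimodular, and its roots are the vectors $\pm e_i\pm e_j$ \cite{CS99}.

\subsection{Sixteen Lines}

Let $A_4$ and $S_4$ act on $\ZZ^4=\ZZ^3\oplus\ZZ$, trivially on the last summand. Let $A_5$ act on $\ZZ^4$ as on the root lattice $\sA_4$. An invariant Euclidean metric splits $\bigwedge^2\RR^4$ into a positive part $\bigwedge^+$ and a negative part $\bigwedge^-$. For $A_4$ and $S_4$ both are isomorphic to $V$. For $A_5$ they are the two Galois conjugate representations of dimension $3$, and we choose the orientation so that $\bigwedge^+\cong V$.

Next choose pairwise non-proportional vectors $v_1,\dots,v_{16}\in V$, permuted by $\Gamma$ up to sign, as follows.
\begin{itemize}
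\item For $A_5$, take unit vectors on the six axes of order $5$ and the ten axes of order $3$.
\item For $A_4$ and $S_4$, take the $A_4$-orbits of $(1,1,1)$ and $(1,1,2)$, of sizes $4$ and $12$.
\end{itemize}
Then $\Gamma$ acts on $\RR^{16}$ by signed permutations in such a way that
\[
\lambda\colon\RR^{16}\to V,\qquad e_i\mapsto v_i,
\]
is equivariant. Every element of $\Gamma$ changes an even number of signs. For $A_5$ this holds because the group is perfect. The group $A_4$ changes no sign. The group $S_4$ is generated by $A_4$ and $(x,y,z)\mapsto(-y,-x,-z)$, which changes all sixteen. So $\Gamma$ preserves $\sD_{16}^+$, and we have an action on $L$.

The $V$-isotypic component of $L_\RR$ has the form $V\otimes M$, where $M$ is a quadratic space of signature $(1,\dim M-1)$. Frobenius reciprocity gives
\[
\dim M=2+1+3,\qquad 2+1+2,\qquad 1+1+1
\]
for $A_4$, $S_4$, $A_5$, respectively.

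\begin{lem}\label{lem:noroot}
No root of $L$ is orthogonal to $V\otimes M$.
\end{lem}

\begin{proof}
Let $(a,b)\in\bigwedge^2\ZZ^4\oplus\sD_{16}^+$ be orthogonal to $V\otimes M$. For $A_4$ and $S_4$ this gives $a=0$ directly. For $A_5$, the $\Gamma$-orbit of $a$ is orthogonal to $\bigwedge^+$ and $\bigwedge^2\QQ^4$ is irreducible over $\QQ$, so again $a=0$. Moreover $\lambda(b)=0$. But $\lambda(\pm e_i\pm e_j)=\pm v_i\pm v_j\neq0$, so $b$ is not a root.
\end{proof}

\subsection{The Full Isometry Group}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Consider the family of spaces $V\otimes\mu$, where $\mu$ runs through one component of the positive cone of $M$. They span $V\otimes M$. By Lemmas~\ref{lem:general} and \ref{lem:noroot}, a very general member $P$ is a period. We have $\Gamma\subset G(P)$, and every $\gamma\in G(P)$ preserves each $V\otimes\mu$. Apply this to a basis of $M$ inside the cone and to the sum of the basis vectors. It follows that $\gamma$ acts on $V\otimes M$ as $h\otimes\id$, where $h$ is its image in $\Rot(P)\subset\SO(V)$.

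If $h=\id$, then $\gamma$ is trivial on the smallest rational subspace containing $V\otimes M$. This subspace has dimension $18$, $15$, $18$ in the three cases. So $\gamma=\id$ by Fact~\ref{fact:nik}, and $G(P)\cong\Rot(P)$. As $S_4$ and $A_5$ are maximal finite subgroups of $\SO(3)$, only the case $\Gamma=A_4$ remains.

In that case the twelve coordinates belonging to $(1,1,2)$ span a copy of $\RR[A_4]$. Let $Y$ be its $V$-isotypic part. It consists of the vectors with sum zero on each coset of the Klein four-group, so $Y\cap L\cong\sA_3^3$. The algebra map $\RR[A_4]\to\mathrm{End}(V)$ identifies $Y$ with the space of $3\times3$ matrices, on which $\gamma$ is left multiplication by $h$. The three copies of $\sA_3$ span $\mathcal D$, $\mathcal Ds$ and $\mathcal Ds^2$, where $\mathcal D$ is the space of diagonal matrices and $s$ is a cyclic permutation matrix. Since $\gamma$ permutes the three copies, $h\mathcal D=\mathcal Ds^j$ for some $j$. Thus $h\in\mathcal Ds^j\cap\SO(3)\subset A_4$.
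\end{proof}

\section{The Largest Isometry Group}\label{sect:bound}

We use the following results on finite holomorphic actions.

\begin{fact}\label{fact:big}
\leavevmode
\begin{enumerate}
\item \cite{Kon99} A finite group $K$ of automorphisms of a K3 surface $X$ has order at most $3840$. Equality holds for a unique pair $(X,K)$ up to isomorphism, and then the symplectic subgroup is $M_{20}$, of index $4$.
\item \cite{Muk88} The only finite symplectic groups of order at least $320$ are $M_{20}$, $A_6$ and $F_{384}$.
\item \cite{Xia96,Has12} The invariant lattices of these three groups have rank $3$. Their discriminant groups have order $160$, have order $180$, and are isomorphic to $\ZZ/4\times(\ZZ/8)^2$, respectively. A finite symplectic group whose invariant lattice has rank at least $6$ has order at most $18$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
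Let $P$ be the period of $g$, and let $\Lambda$ be the invariant lattice of $G^s(P)$. The group $\Rot(P)$ acts on $\Lambda$, and $P\subset\Lambda_\RR$.

If $\Rot(P)=A_5$, then $\Lambda_\RR$ also contains the Galois conjugate of the representation $P$. So $\rank(\Lambda)\geq6$ and $|G(P)|\leq18\cdot60$.

Let $\Rot(P)$ be $A_4$ or $S_4$, and suppose that $|G(P)|\geq7680$. Then $|G^s(P)|\geq320$, so $\Lambda$ has rank $3$. An integral lattice of rank $3$ with tetrahedral symmetry is similar to one of the three cubic lattices. Its discriminant group is therefore
\[
(\ZZ/n)^3,\qquad(\ZZ/n)^2\times\ZZ/4n,\qquad\text{or}\qquad\ZZ/n\times(\ZZ/4n)^2
\]
for some $n$. This contradicts Fact~\ref{fact:big}(3).

In the remaining cases, a subgroup $K\subset G(P)$ of index at most $2$ fixes a nonzero vector of $P$. So $K$ is holomorphic for a parallel complex structure, and $|G(P)|\leq2\cdot3840$. If equality holds, we are in the case of Kond\=o's pair $(X,K)$. There $L^K$ has rank one, so $X$ has exactly one $K$-invariant Ricci-flat K\"ahler metric up to scale. This proves uniqueness.

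Finally, the complex conjugate of $(X,K)$ is isomorphic to $(X,K)$ by Fact~\ref{fact:big}(1). Thus $X$ has an anti-holomorphic diffeomorphism normalizing $K$. It preserves the unique invariant Ricci-flat K\"ahler metric of volume one, which therefore has $7680$ isometries.
\end{proof}

\section{Main Table}\label{sect:table}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|p{.48\textwidth}|c|c|}
\hline
$\Rot(g)$ & Values of $m$ & Number & Propositions\\\hline
$C_m$ & $1$--$12$, $14$, $15$, $16$, $18$, $20$, $22$, $24$, $30$ & $20$ & \ref{prop:cyclic}, \ref{prop:small}\\\hline
$D_{2m}$ & $2$--$22$, $24$--$28$, $30$, $32$, $34$, $36$, $38$, $40$, $42$, $44$, $48$, $50$, $54$, $66$ & $38$ & \ref{prop:dihedral}, \ref{prop:small}\\\hline
$A_4$, $S_4$, $A_5$ & & $3$ & \ref{prop:poly}\\\hline
\end{tabular}
\medskip
\caption{All Rotation Groups}\label{table:main}
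\end{table}

\begin{rmk}
Table~\ref{table:main} concerns the full isometry group. The images in $\SO(3)$ of arbitrary groups of isometries are the subgroups of its entries. These are $A_4$, $S_4$, $A_5$, and the groups $C_m$ and $D_{2m}$ with $\varphi(m)\leq20$ and $m\neq60$. We do not determine which pairs $(\Isom^s(g),\Rot(g))$ occur.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:torelli}, the rotation groups of Ricci-flat metrics are the groups $\Rot(P)$. A finite subgroup of $\SO(3)$ is cyclic, dihedral, or one of $A_4$, $S_4$, $A_5$.
\begin{enumerate}
\item Since $\varphi(m)\neq11$, Proposition~\ref{prop:restrict} excludes $C_m$ for $\varphi(m)>10$. The other cyclic groups occur by Propositions~\ref{prop:cyclic} and \ref{prop:small}.
\item Proposition~\ref{prop:restrict} excludes $D_{2m}$ for $\varphi(m)>20$ and for $m=33,60$. The other dihedral groups occur by Propositions~\ref{prop:dihedral} and \ref{prop:small}.
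\item The three polyhedral groups occur by Proposition~\ref{prop:poly}.\qedhere
\end{enumerate}
\end{proof}

\end{document}
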